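\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Cus}{\mathrm{Cu}^{\sim}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title{On normal elements in C*-algebras of stable rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The normal elements of an arbitrary C*-algebra of stable rank one are classified up to approximate unitary equivalence by their Cuntz classes and a determinant with values in the Cuntz semigroup. The determinant can be omitted if the spectrum does not separate the plane in any quotient, and it reduces to $\mathrm K_1$ if the algebra has real rank zero.
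\end{abstract}

\maketitle

\section{Introduction}
Classification by the Cuntz semigroup asks remarkably little of the target algebra. Ciuperca and Elliott \cite{CE} showed that two positive elements of a C*-algebra of stable rank one are approximately unitarily equivalent as soon as they induce the same map of Cuntz semigroups. Ciuperca, Elliott, and Santiago \cite{CES} replaced the interval by a tree, and Robert \cite{R12} replaced it by a one-dimensional noncommutative CW complex with trivial $\mathrm K_1$-group. In these theorems the target need not be simple or nuclear, and need not have any comparison property. The domain, however, is one-dimensional and has no $\mathrm K_1$. In this paper we solve the first problem which lies beyond both restrictions: the classification of normal elements.

Each restriction corresponds to a difficulty. The first arises already for unitaries, where determinants are needed \cite{NT}. Cantier has studied this case in \cite{Can1} and \cite{Can2}, and has exhibited inequivalent unitaries which agree on the Cuntz semigroup and on several of its refinements. The second is that the spectrum may have interior. The results known to us for this case assume that the target is simple and that its order structure is controlled by traces; see the work of Hu and Lin \cite{HL} and An, Elliott, and Liu \cite{AEL} in real rank zero, and of Lin \cite{Lin} and Matui \cite{Mat}. They apply neither to the algebras of Villadsen \cite{Vil}, which have stable rank one but fail strict comparison, nor to the non-simple algebras of \cite{CES}.

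Let $B$ be a unital C*-algebra of stable rank one, and let $\Cus(B)$ denote the ordered semigroup of differences $[a]-\kappa$, with $[a]\in\Cu(B)$ and $\kappa\in \mathrm K_0(B)$. In Subsection \ref{winding} we attach to each path $\xi(s)$, $0\le s\le1$, in $\U_\infty(B)$ with $\xi(0)=1$ a \emph{winding class} $\ce{\xi}\in\Cus(B)$. If $h$ is a self-adjoint complex matrix, the class $\ce h:=\ce{e^{2\pi ish}}$ is the sum of the ceilings of the eigenvalues of $h$. Its average over the translates $h-t$, $0\le t\le 1$, is the trace of $h$. Thus the winding class is an analogue of the de la Harpe--Skandalis determinant \cite{HS} with values in the Cuntz semigroup.

Let $x,y\in B$ be normal. We say that they have \emph{the same Cuntz classes} if $[f(x)]=[f(y)]$ in $\Cu(B)$ for every continuous $f\colon\C\to[0,\infty)$. For $c\in\C$ set $w_c(z)=(z-c)/|z-c|$. If $\Delta$ is an open disc with centre $c$, let $I_\Delta$ be the ideal generated by all $f(x)$ and $f(y)$ with $f\in \mathrm C_0(\Delta)$. Then $w_c(x)$ and $w_c(y)$ are unitaries of $B/I_\Delta$.

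\begin{definition}
The pair $(x,y)$ satisfies the \emph{determinant condition} if the following holds. Given disjoint open discs $\Delta_1,\dots,\Delta_k$ with centres $c_1,\dots,c_k$, and finitely many triples $(i,j,f)$ with $1\le i,j\le k$ and $f\in \mathrm C(\C,\R)$, there are paths $\xi_j$ in $\U_\infty(B/I_{\Delta_j})$ from $1$ to $w_{c_j}(x)\oplus w_{c_j}(y)^*$ such that, for each triple,
\begin{equation}\label{D}
\big\lceil\,\xi_i(s)\,\xi_j(s)^*\,e^{2\pi is(f(x)\oplus -f(y))}\,\big\rceil\ge0\quad\text{in }\Cus\big(B/(I_{\Delta_i}+I_{\Delta_j})\big).
\end{equation}
\end{definition}

The existence of the paths is a $\mathrm K_1$-condition. The paths can be changed only by $\mathrm K_0$-classes, so \eqref{D} compares the determinants of $x$ and $y$ modulo $\mathrm K_0$. Our main result is the following.

\begin{theorem}\label{main}
Two normal elements of a unital C*-algebra of stable rank one are approximately unitarily equivalent if and only if they have the same Cuntz classes and satisfy the determinant condition.
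\end{theorem}

In two important cases the determinant disappears.

\begin{corollary}\label{solid}
Let $B$ be a unital C*-algebra of stable rank one, and let $x\in B$ be a normal element whose spectrum in every quotient of $B$ has connected complement. Then every normal element with the same Cuntz classes as $x$ is approximately unitarily equivalent to $x$.
\end{corollary}

\begin{corollary}\label{rr0}
Let $B$ be a unital C*-algebra of stable rank one and real rank zero. Normal elements $x,y\in B$ are approximately unitarily equivalent if and only if they have the same Cuntz classes and $[x-c]=[y-c]$ in $\mathrm K_1(B/I)$ whenever $I$ is an ideal modulo which $x-c$ and $y-c$ are invertible.
\end{corollary}

A tree embeds in the plane, and none of its closed subsets separates the plane. Hence Corollary \ref{solid} contains the uniqueness theorem of \cite{CES} for the algebra of functions on a tree. It also shows that in \emph{every} simple unital C*-algebra of stable rank one, the Cuntz semigroup alone classifies the normal elements whose spectrum is a disc.

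Theorem \ref{main} is deduced from an estimate for the distance $d_U(x,y)=\inf_u\|uxu^*-y\|$ between unitary orbits. The constant depends neither on the algebra nor on the spectrum.

\begin{theorem}\label{metric}
There is an absolute constant $K$ with the following property. Let $x,y$ be normal elements of a unital C*-algebra of stable rank one, and let $\delta>0$. Suppose that

\textup{(i)} $\ce{f(x)}+\ce{-f(y)}\ge0$ for every $f\colon\C\to\R$ with Lipschitz constant $1/\delta$;

\textup{(ii)} the determinant condition holds for discs of radius at least $\delta$ and for triples such that $\frac1{2\pi}(\arg(z-c_i)-\arg(z-c_j))+f(z)$ is locally Lipschitz with constant $1/\delta$ outside $\Delta_i\cup\Delta_j$.

\noindent Then $d_U(x,y)\le K\delta$.
\end{theorem}

For the proof we lay a grid over the plane and look for the amounts of spectrum which must cross its edges. These are unknown elements of the Cuntz semigroup, subject to a system of difference inequalities. Over $\Z$ such a system is solved by shortest paths, as in Thurston's method of height functions \cite{Thu}. In Section \ref{systems} we solve it in the Cuntz semigroup, using the infima discovered by Antoine, Perera, Robert, and Thiel \cite{APRT}. Section \ref{graphs} converts a solution into a unitary. The device of making holes in the spectrum is taken from Friis and R\o rdam \cite{FR}, and the winding class is modelled on the spectral sections of Melrose and Piazza \cite{MP}.

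\section{Preliminary definitions and results}
In this section and the next two, $C$ is a unital C*-algebra of stable rank one.

\subsection{The Cuntz semigroup}
We refer to \cite{CEI} for $\Cu(C)$ and the relation $\ll$ of compact containment. Projections can be cancelled in the Cuntz semigroup of an algebra of stable rank one \cite[Proposition 4.2]{RW}. The semigroup $\Cus(C)$ was introduced in \cite[Section 3.1]{R12}. It contains $\mathrm K_0(C)$ as a group of compact elements, and $\Cu(C)$ as its set of positive elements. Any finite subset can be translated into $\Cu(C)$ by an element of $\mathrm K_0(C)$. In particular increasing sequences have suprema, which are compatible with addition, and each element is the supremum of a $\ll$-increasing sequence. Since $0\ll0$, an inequality $a_1+\dots+a_n\ge0$ remains true for suitable $a_i'\ll a_i$. We use two further facts.

First, let $I$ be the ideal generated by $\sigma\in\Cu(C)$, and write $\infty\sigma=\sup_n n\sigma$. Then $\Cus(C)\to\Cus(C/I)$ is surjective, and $a\le b$ modulo $I$ if and only if $a\le b+\infty\sigma$ \cite{CRS}. So each element of $\Cus(C/I)$ has a largest lift.

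Second, if $C$ is separable then any two elements have an infimum, and
\begin{equation}\label{inf}
(a\wedge b)+c=(a+c)\wedge(b+c)
\end{equation}
by \cite[Theorem 3.8]{APRT}. Infima preserve suprema of increasing sequences, as one sees by testing against compactly contained elements. For $a,b\ge0$, \eqref{inf} gives $2n(a\wedge b)\ge na\wedge nb$. Hence the ideal generated by $a\wedge b$ is the intersection of the ideals generated by $a$ and $b$.

\begin{lemma}\label{witness}
Let $R,a\in\Cus(C)$. Then $R\ll a$ if and only if $R+L\le0\le a+L$ for some $L\in\Cus(C)$.
\end{lemma}
\begin{proof}
If $R\ll a$, there are $h\in\M_n(C)^+$, $\epsilon>0$, and $\kappa\in \mathrm K_0(C)$ with $R\le[(h-\epsilon)_+]-\kappa$ and $[h]-\kappa\le a$. Take $L=[(\epsilon-h)_+]-n[1]+\kappa$. Conversely, given $L$, let $a\le\sup a_n$. Then $a_n+L\ge0$ for some $n$, whence $R\le R+L+a_n\le a_n$.
\end{proof}

If $Y\subseteq\C$ is compact, the rank map identifies $\Cu(\mathrm C(Y))$ with the semigroup of lower semicontinuous functions $Y\to\{0,1,\dots,\infty\}$. This is \cite[Theorem 1.1]{R13}, which applies because $\dim Y\le2$ and compact planar sets have trivial second \v Cech cohomology. Therefore a normal element $x$ of a corner $pCp$, with spectrum in $Y$, gives an additive, order preserving map $\alpha_x$ from the lower semicontinuous functions $Y\to\Z\cup\{\infty\}$ to $\Cus(C)$. It satisfies $\alpha_x(1)=[p]$.

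\subsection{Stable rank one}
Stable rank one passes to matrix algebras, hereditary subalgebras, and quotients. An extension of a finite-dimensional algebra by an ideal of stable rank one has stable rank one. In such an algebra equivalent projections are unitarily equivalent, and every $\mathrm K_1$-class is represented by a unitary of the unitization; see \cite{Rie1} and \cite{Rie2}. We also need Pedersen's theorem \cite[Theorem 5]{Ped}:

\smallskip
(P) \emph{If $z=v|z|$ is the polar decomposition of $z\in C$, and $r>0$, then there is a unitary $u\in C$ which agrees with $v$ on the spectral projection $\{|z|>r\}$.}
\smallskip

Here and below spectral projections are taken in the bidual.

\begin{lemma}[cf.~\cite{FR}]\label{holes}
Let $x\in C$ be normal and let $\Sigma\subseteq\C$ be finite. For all small $r>0$ there is a normal $x'\in C$ with spectrum disjoint from $\Sigma$ such that $\|x-x'\|\le2r$, and $f(x')=f(x)$ for every continuous $f$ which vanishes within distance $r$ of $\Sigma$.
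\end{lemma}
\begin{proof}
For $\lambda\in\Sigma$ apply (P) to $x-\lambda$, and set $x'=\lambda+u\max(|x-\lambda|,r)$. The unitary $u$ commutes with $e=\{|x-\lambda|>r\}$, and $x'=xe+(\lambda+ru)(1-e)$. Repeat for the other points of $\Sigma$.
\end{proof}

\subsection{The winding class}\label{winding}
Paths of unitaries are piecewise smooth and start at $1$. Homotopies of paths, written $\simeq$, take place in $\U_\infty(C)$ and fix the end points. Paths are multiplied pointwise. The classes of loops form the central subgroup $\mathrm K_0(C)$, the loop $e^{2\pi isq}$ having class $[q]$.

For $u\in\U_n(C)$ let $D_u$ be the operator $\frac1{2\pi i}\frac d{ds}$ on the Hilbert module $H=L^2[0,1]\otimes C^n$, with boundary condition $\eta(1)=u\eta(0)$. It is self-adjoint and regular, with compact resolvent. When $u=e^{2\pi it}$ is a scalar, its eigenvectors are $e^{2\pi i(t+k)s}$, $k\in\Z$. Write $t(e^{2\pi it})=t$ for $0\le t<1$. From the universal case $C=\mathrm C(\mathbb T)$ we see that the homomorphisms
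\begin{equation}\label{cover}
f\mapsto f(t(u))\quad\text{and}\quad f\mapsto f(D_u),\qquad f\in \mathrm C_0(0,1),
\end{equation}
are Murray--von Neumann equivalent, by means of $\eta\mapsto e^{2\pi is\,t(u)}\eta$. By this equivalence of homomorphisms $\phi$ and $\psi$ we mean that there is a partial isometry $Z$ between their support projections such that $Z\phi(f)=\psi(f)Z$ lies in the algebra for all $f$.

Set $\chi(t)=\min(1,\max(0,t))$. Then $\chi(D_u)$ is a projection modulo $\K(H)\cong C\otimes\K$, so $T_u=\K(H)+\C\chi(D_u)$ has stable rank one. Let $\xi$ be a path from $1$ to $u$ in $\U_n(C)$, acting on $H$ by multiplication. The operator $\xi^*D_u\xi-D_1$ is bounded. Hence the projection $P_\xi=\xi\chi(D_1)\xi^*$ differs from $\chi(D_u)$ by a compact operator. It follows that $[P_\xi]\le[\chi(D_u)]+m[1_C]$ in $\Cu(T_u)$ for some $m$. A projection is complemented in any class which dominates it, so
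\begin{equation}\label{defw}
[\chi(D_u)]+m[1_C]=[P_\xi]+c
\end{equation}
for some $c$. This $c$ vanishes in $T_u/\K(H)$, and so belongs to $\Cu(C)$. We set
\[
\ce\xi=c-m[1_C]\in\Cus(C).
\]
This is well defined, by cancellation of projections.

\begin{lemma}\label{props}
Let $\xi$ be a path from $1$ to $u$.

\textup{(i)} The class $\ce\xi$ depends only on the homotopy class of $\xi$. It is additive under direct sums, invariant under unitary conjugation, and natural under homomorphisms. Multiplying $\xi$ by a loop of class $\kappa$ adds $\kappa$ to it.

\textup{(ii)} For self-adjoint $h$, the class $\ce h=\ce{e^{2\pi ish}}$ is $\alpha_h$ applied to the ceiling function.

\textup{(iii)} If $a\ll\ce\xi$, then $a\le\ce{\xi'}$ for all paths $\xi'$ uniformly close enough to $\xi$.

\textup{(iv)} If $0<t<1$ and $q$ is a projection with $uq=q$, then $\ce{e^{-2\pi istq}\xi}=\ce\xi$.

\textup{(v)} If $\rho$ is a path in $\U_n(\mathrm C(Y))$, where $Y\subseteq\C$ is compact and contains the spectrum of a normal element $x$, then $\ce{\rho(x)}=\alpha_x(z\mapsto\ce{\rho(z)})$.
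\end{lemma}
\begin{proof}
For $\xi=e^{2\pi ish}$ we have $\xi^*D_u\xi=\bigoplus_{k\in\Z}(h+k)$, while $\chi(D_1)$ is the projection onto the summands with $k\ge1$. This proves (ii). In particular constant paths have class $0$, so adding a constant summand has no effect. A homotopy moves $P_\xi$ continuously within $T_u$. Multiplying $\xi$ on the right by $e^{2\pi isq}$ lowers $[P_\xi]$ by $[q]$. The rest of (i) is immediate from \eqref{defw}.

For self-adjoint $b$, conjugation by $e^{2\pi isb}$ carries $D_u+b$ to $D_{e^{2\pi ib}u}$ and $P_\xi$ to $P_{e^{2\pi isb}\xi}$. So $\ce{e^{2\pi isb}\xi}$ is computed by putting $\chi(D_u+b)$ in \eqref{defw}. This element depends continuously on $b$, and a path near $\xi$ is homotopic to $e^{2\pi isb}\xi$ with $b$ small. This gives (iii). In (iv), $\chi(D_u-tq)$ and $\chi(D_u)$ are each dominated by a multiple of the other.

Finally, an equation \eqref{defw} holds for $\rho$ over $\mathrm C(Y)$, since its existence did not use stable rank one. Evaluating it at the points of $Y$ gives the rank function of $c$, and evaluating it at $x$ gives (v).
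\end{proof}

\subsection{Angles}
Let $x$ be a normal element of $pCp$ with spectrum in the compact set $Y$, and let $\Sigma$ be a finite set disjoint from $Y$. An \emph{angle} is a formal sum $F=\sum_{\lambda\in\Sigma}n_\lambda\theta_\lambda+f$, with $n_\lambda\in\Z$ and $f\in \mathrm C(Y,\R)$. Its \emph{degree} is $(n_\lambda)$, and $e(F)=e^{2\pi if}\prod w_\lambda^{n_\lambda}$. Locally we read $\theta_\lambda$ as a branch of $\frac1{2\pi}\arg(z-\lambda)$, so that $\ce F$ is an integer-valued lower semicontinuous function. A sum $\sum_k\ce{F_k}$ depends on the branches only through the degree of $\sum_k F_k$.

Suppose that the unitaries $w_\lambda(x)$ are trivial in $\mathrm K_1(C)$; here a unitary of $pCp$ is always completed by $1-p$. Choose paths $\Lambda(\theta_\lambda)$ ending at them. We call this choice a \emph{lifting} for $x$. Set
\[
\Lambda(F)=e^{2\pi isf(x)}\prod\Lambda(\theta_\lambda)^{n_\lambda},\qquad \alpha_x\ce F=\ce{\Lambda(F)}\in\Cus(C).
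\]

\begin{lemma}\label{angles}
\textup{(i)} $\Lambda(F+G)\simeq\Lambda(F)\Lambda(G)$.

\textup{(ii)} If $\sum F_k$ has degree zero, then $\sum\alpha_x\ce{F_k}=\alpha_x\big(\sum\ce{F_k}\big)$.

\textup{(iii)} If $F$ and $\sum F_k$ have the same degree and $\ce F\le\sum\ce{F_k}$ on $Y$, then $\alpha_x\ce F\le\sum\alpha_x\ce{F_k}$.
\end{lemma}
\begin{proof}
Let $\xi$ and $\xi'$ be paths ending at $g(x)$ and $g'(x)$, where $g,g'\in\U(\mathrm C(Y))$. The usual rotation homotopy shows that $\xi\oplus\xi'$ differs from $\xi\xi'$, and also from $\xi'\xi$, by the image of a path over $\mathrm C(Y)$ of determinant one. A loop over $\mathrm C(Y)$ of determinant one is trivial, because $\mathrm K_0(\mathrm C(Y))=\mathrm C(Y,\Z)$. So $\xi\xi'\simeq\xi'\xi$, which proves (i).

In (ii), it follows that $\bigoplus\Lambda(F_k)\simeq\rho(x)$, where $\rho$ is a path over $\mathrm C(Y)$ ending at $\bigoplus e(F_k)$ whose determinant is homotopic to $e^{2\pi is\sum F_k}$. Then $\ce{\rho(z)}=\sum\ce{F_k(z)}$, and Lemma \ref{props}(v) applies.

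For (iii) let $\epsilon>0$ and set $L=\alpha_x\ce{\epsilon-F}-[p]$. By (ii),
\[
\alpha_x\ce{F-\epsilon}+L\le0\le\sum\alpha_x\ce{F_k}+L.
\]
So $\alpha_x\ce{F-\epsilon}\le\sum\alpha_x\ce{F_k}$ by Lemma \ref{witness}. Let $\epsilon\to0$ and use Lemma \ref{props}(iii).
\end{proof}

\section{Homomorphisms defined on graphs}\label{graphs}
Let $\Gamma$ be a finite graph without loops. Each oriented edge $e$ is identified with $[0,1]$. Its terminal vertex is $t(e)$, and the reversed edge is $\bar e$. Let $\tau\colon\Gamma\to\Gamma$ be the map $t\mapsto\chi(3t-1)$ on every edge, and let $f_v$ be the function, linear on edges, which is $1$ at the vertex $v$ and $0$ at the other vertices.

We consider homomorphisms from $\mathrm C(\Gamma)$ to matrix algebras over $C$. For a map of spaces $\pi$ we write $\pi_*\phi(f)=\phi(f\circ\pi)$. A \emph{vertex homomorphism} is a direct sum of maps $q\,\ev_v\colon f\mapsto f(v)q$, with $q$ a projection. Given an oriented edge $e$ and $0\le h\le q$, let $\phi_h(f)=f|_e(h)$, the functional calculus being taken in the corner of $q$. We call $\phi$ and $\psi$ \emph{equivalent} if there are partial isometries $v_n$ from $\phi(1)$ to $\psi(1)$ with $v_n\phi(\cdot)v_n^*\to\psi$. Let $\mathcal M(\Gamma)$ be the monoid obtained from the equivalence classes by inverting the vertex homomorphisms. It contains $\kappa\,\ev_v$ for each $\kappa\in \mathrm K_0(C)$.

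\begin{lemma}\label{cancel}
Homomorphisms with the same class in $\mathcal M(\Gamma)$ are equivalent.
\end{lemma}
\begin{proof}
Suppose that $\phi'=\phi\oplus q\,\ev_v$ and $\psi'=\psi\oplus q\,\ev_v$ are equivalent. Given finitely many functions $g$ and $\epsilon>0$, choose $0\le f\le1$ with $f(v)=1$, supported where all $|g-g(v)|<\epsilon$. Let $E$ be the hereditary subalgebra generated by $\psi'(f)$; it contains $q$. Take a unitary $u$ which carries $\phi'$ close to $\psi'$ on $f$ and the functions $g$. Then $\psi'(f)uqu^*$ is close to $uqu^*$, so after a small change of $u$ we have $uqu^*\in E$. As $E$ has stable rank one, there is a unitary $u'\in1+E$ such that $u'u$ commutes with $q$. We have $\|[u',\psi'(g)]\|\le4\epsilon$. So the compression of $u'u$ to the complement of $q$ carries $\phi(g)$ close to $\psi(g)$.
\end{proof}

\begin{lemma}\label{present}
Let $B$ be a unital C*-algebra of stable rank one. Let finitely many classes in $\mathrm K_1(B)$ and finitely many unital homomorphisms $\phi\colon \mathrm C(\Gamma)\to B$ be given, with possibly different graphs. Then $B$ is a corner of a unital C*-algebra $C$ of stable rank one, separable if $B$ is, with the following properties. The given classes vanish in $\mathrm K_1(C)$, and for each $\phi$ there are elements $0\le h_e\le q_e$, one for each edge, and vertex homomorphisms $\nu,\nu'$ such that
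\begin{equation}\label{pres}
\tau_*\phi\oplus\nu\quad\text{is unitarily equivalent to}\quad\bigoplus_e\phi_{h_e}\oplus\nu'.
\end{equation}
\end{lemma}
\begin{proof}
For a unitary $u\in B$, the algebra $\K(B\oplus H)+\C\chi(D_u)+\C1$ has stable rank one and contains $B$ as a corner. By \eqref{cover} it contains a positive contraction $h=\chi(D_u)$ such that $f\mapsto f(h)$ and $f\mapsto f(t(u))$ are Murray--von Neumann equivalent on $\mathrm C_0(0,1)$. In particular $u$ has the $\mathrm K_1$-class of $e^{2\pi ih}$, which is zero. Do this successively for representatives of the given classes, and for the images under each $\phi$ of the functions which are $e^{2\pi it}$ on one edge and $1$ elsewhere. We obtain $C$ and, for each $\phi$, a homomorphism $\psi=\bigoplus_e\phi_{h_e'}$ which is Murray--von Neumann equivalent to $\phi$ on the ideal of functions vanishing at the vertices. Let $Z$ implement this equivalence. It suffices to show that $\tau_*\phi$ and $\tau_*\psi$ are unitarily equivalent after vertex homomorphisms are added.

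Set $p=\phi(1)$ and $q=\psi(1)$. For a vertex $v$, set $a=\phi(f_v)$ and $b=\psi(f_v)$. The columns
\[
X_v=\begin{pmatrix}a^{1/2}\\ Z(p-a)^{1/2}\{a>0\}\end{pmatrix},\qquad
Y_v=\begin{pmatrix}Z^*b^{1/2}\{b<1\}\\ (q-b)^{1/2}\end{pmatrix}
\]
are partial isometries with initial projections $\{a>0\}$ and $\{b<1\}$, and $X_v=Y_vZ$ on $\{0<a<1\}$. The matrices $X_va^{1/2}$ and $Y_v(q-b)^{1/2}$ have entries in $C$. Hence so does $\Pi_v=X_vaX_v^*+Y_v(q-b)Y_v^*$, the projection onto the sum of the ranges of $X_v$ and $Y_v$.

Adding $q'\ev_v$ to $\phi$ increases $[\Pi_v]-[q]$ by $[q']$, and adding it to $\psi$ decreases this class by $[q']$. Neither operation affects the other vertices. So we may assume that $\Pi_v$ is equivalent to $q$ for all $v$. Identify these two projections and apply (P) to $Y_v(q-b)^{1/2}$. We get a partial isometry $T_v$ over $C$, from $q$ to $\Pi_v$, which agrees with $Y_v$ on $\{b<2/3\}$. Then $T_v^*X_v$ agrees with $Z$ on $\{0<a<2/3\}$, and it maps $\{a\ge2/3\}$ onto $\{b\ge2/3\}$. The element
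\[
W=\sum_vT_v^*X_v\,\phi(f_v\circ\tau)
\]
has entries in $C$. It equals $Z$ over the open middle third of each edge, and $T_v^*X_v$ over the set $\{f_v\ge2/3\}$, on which $\tau$ is constant. Therefore $W$ is a partial isometry from $p$ to $q$ which intertwines $\tau_*\phi$ and $\tau_*\psi$.
\end{proof}

A \emph{cut} on an oriented edge $e$ is a triple $(q,h,\kappa)$, where $q$ is a projection over $C$, $0\le h\le q$, and $\kappa\in \mathrm K_0(C)$. We identify it with the cut $(q,q-h,[q]-\kappa)$ on $\bar e$. Set
\[
A(e)=[(h-\tfrac23)_+]-\kappa,\qquad
\Phi_e=\tau_*\phi_h-\kappa\,\ev_{t(e)}-([q]-\kappa)\ev_{t(\bar e)}\in\mathcal M(\Gamma).
\]
Note that $\Phi_e=\Phi_{\bar e}$, and that $\Phi_e$ is sent to $0$ when $e$ is contracted. Fix a base vertex $\infty$ and a projection $p\in C$. Let $\delta_v$ be $1$ if $v=\infty$ and $0$ otherwise. Given a cut on every edge, put
\[
\Phi=\sum_e\Phi_e+[p]\ev_\infty,
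\]
the sum being over unoriented edges.

\begin{lemma}\label{exist}
\textup{(i)} If $\sum_{t(e)=v}A(e)+\delta_v[p]\ge0$ for every vertex $v$, then $\Phi$ is the class of a homomorphism.

\textup{(ii)} If $R+L\le0$, $R'\ll R$, and $L'\ll L$, then there is a cut with $A(e)\ge R'$ and $A(\bar e)\ge L'$.
\end{lemma}
\begin{proof}
(i) Write $\Phi=\psi+\sum_v([q_v']-[q_v])\ev_v$, where $\psi=\bigoplus\tau_*\phi_{h_e}$. The hypothesis says that $q_v$ is equivalent to a projection in the hereditary subalgebra generated by $q_v'\oplus\bigoplus_{t(e)=v}(h_e-\frac23)_+$. On this subalgebra $\psi\oplus\bigoplus_v q'_v\ev_v$ acts as evaluation at $v$. So these projections are mutually orthogonal and reduce the homomorphism, and we may remove them.

(ii) Write $R=[a]-\kappa$ and $L=[b]-\kappa'$. Then $[a]+[b]\le\kappa+\kappa'=[q]$ for a projection $q$. Choose $\epsilon>0$ so that $R'\le[(a-2\epsilon)_+]-\kappa$ and $L'\le[(b-2\epsilon)_+]-\kappa'$. The corner of $q$ contains orthogonal elements $a'$ and $b'$ which are Murray--von Neumann equivalent to $(a-\epsilon)_+$ and $(b-\epsilon)_+$. Take $h=\chi(a'/\epsilon)$.
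\end{proof}

Our graphs will be dual to systems of arcs in the plane. A \emph{system} $\cA$ is a finite set of simple piecewise smooth arcs, meeting only at their end points, such that the two sides of each arc lie in different complementary regions. The dual graph $\Gamma(\cA)$ has a vertex for each region, with $\infty$ the unbounded one. An oriented arc is regarded as an edge ending at the region on its left.

Surround the arcs by disjoint thin open \emph{strips} which taper to the end points. Give each strip a transverse coordinate, running from $0$ on the right to $1$ on the left and equal to $\frac12$ on the arc. These coordinates define a continuous map $r$ from the plane, less the end points, to $\Gamma(\cA)$. We choose the strips so that $r=\tau\circ r_0$, where $r_0$ comes from wider ones.

For an arc $\gamma$ from $\lambda$ to $\mu$, let $F_\gamma=\theta_\lambda-\theta_\mu+f$ be the angle such that $e(F_\gamma)$ is $e^{2\pi it}$ on the strip, $t$ being its coordinate, and is $1$ elsewhere. We normalize it to vanish near infinity, for the branch on which $\theta_\lambda-\theta_\mu\to0$. Then $F_{\bar\gamma}=-F_\gamma$, and
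\begin{equation}\label{region}
\sum_{t(\gamma)=v}F_\gamma=f_v\circ r-\delta_v.
\end{equation}

\begin{proposition}\label{link}
Let $x$ be a normal element of $pCp$ whose spectrum avoids the end points of $\cA$, let $\phi_x(f)=f(x)$, and fix a lifting for $x$. Suppose that \eqref{pres} holds for $\phi=(r_0)_*\phi_x$. Then there are cuts on $\Gamma(\cA)$ such that $\Phi=\tau_*r_*\phi_x$ and
\[
A(\gamma)=\alpha_x\ce{F_\gamma-\tfrac23}\quad\text{for every oriented arc }\gamma.
\]
These cuts satisfy the inequalities of Lemma \ref{exist}\textup{(i)}.
\end{proposition}
\begin{proof}
After a conjugation we have $r_*\phi_x\oplus\nu=\bigoplus\phi_{h_\gamma}\oplus\nu'$, with $\nu=\bigoplus q_v\ev_v$ and $\nu'=\bigoplus q'_v\ev_v$. Put $h_{\bar\gamma}=q_\gamma-h_\gamma$. The paths $e^{2\pi ish_\gamma}$ and $\Lambda(F_\gamma)$ have the same end point, so the first is the second multiplied by a loop. Let $\kappa_\gamma$ be the class of this loop. Then $\kappa_{\bar\gamma}=[q_\gamma]-\kappa_\gamma$, so that $(q_\gamma,h_\gamma,\kappa_\gamma)$ is a cut. By parts (iv), (i), and (ii) of Lemma \ref{props},
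\[
\alpha_x\ce{F_\gamma-\tfrac23}=\ce{h_\gamma-\tfrac23}-\kappa_\gamma=A(\gamma).
\]
Evaluating our homomorphism on $f_v$ gives $f_v(r(x))+q_v=\sum_{t(\gamma)=v}h_\gamma+q'_v$, where both sums are orthogonal. Compare the paths obtained by exponentiating the two sides. By \eqref{region} and Lemma \ref{angles}(i),
\[
[q_v]=\sum_{t(\gamma)=v}\kappa_\gamma-\delta_v[p]+[q'_v].
\]
Hence $\tau_*r_*\phi_x=\Phi$. Finally, $\sum_{t(\gamma)=v}\ce{F_\gamma-\frac23}+\delta_v$ is a characteristic function, so Lemma \ref{angles}(ii) gives the inequalities.
\end{proof}

\section{Systems of difference inequalities}\label{systems}
In this section $C$ is separable. By Lemma \ref{witness}, a pair $(R,L)$ with $R+L\le0$ should be thought of as an unknown which is located between $R$ and $-L$. Unless $R$ is compact there is a gap between these bounds, and the gap has to be controlled. We begin with one unknown.

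\begin{lemma}\label{one}
Let $\sigma\in\Cu(C)$ generate the ideal $I$, and let $k\in \mathrm K_0(C/I)$. Let $U,V\in\Cus(C)$ be such that $U+V\ge0$, and such that $U\ge k$ and $V\ge-k$ modulo $I$. Then there are $R,L\in\Cus(C)$ with
\[
R+L\le0,\qquad R+\sigma+L\ge0,\qquad U+L\ge0,\qquad R+V\ge0.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: every $k\in \mathrm K_0(C/I)$ has a lift $w$ with $w\ll w+\sigma$.} Represent $k$ by a loop, and lift it to a path $\xi$ ending at a unitary $u\in1+\M_n(I)$. A full hereditary subalgebra of $I\otimes\K$ has the same $\mathrm K_1$-group as $I$. Hence the class of $u$ comes from the hereditary subalgebra generated by a positive matrix $a$ over $I$ with $[a]\le\sigma$. It is represented by a unitary there, by stable rank one. So, prolonging $\xi$ by a path in $1+\M_\infty(I)$, we may assume that $[\,|u-1|\,]\le\sigma$.

Set $w=\ce{e^{-\pi is}\xi}$; this lifts $k$. If $f\in \mathrm C_0(0,1)$ is strictly positive, then
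\[
[\chi(D_u-\tfrac12)]\ll[\chi(D_u)]\le[\chi(D_u-\tfrac12)]+[f(D_u)],
\]
and $[f(D_u)]=[\,|u-1|\,]$ by \eqref{cover}. Therefore $w\ll\ce\xi\le w+\sigma$.

\emph{Step 2: suppose that $w\ll(w+\sigma)\wedge U$, that $N\ge1$, and that $b\ll(w+N\sigma)\wedge U$. Then there is $w'$ with $w,b\le w'\le w+N\sigma$ and $w'\ll(w'+\sigma)\wedge U$.} This holds for any $U$. For $N=1$ take any $w'\ll(w+\sigma)\wedge U$ which dominates $w$ and $b$. Next, by \eqref{inf},
\[
(w+(N+1)\sigma)\wedge U=\big(((w+N\sigma)\wedge U)+\sigma\big)\wedge U.
\]
If $b$ is compactly contained in this element, then $b\ll(b_1+\sigma)\wedge U$ for some $b_1\ll(w+N\sigma)\wedge U$. Apply the inductive hypothesis to $b_1$ to get $w_1\ge b_1$, and then apply the case $N=1$ to $w_1$ and $b$.

\emph{Step 3.} Let $w$ be a lift of $-k$ as in Step 1. Then $U+w+\infty\sigma\ge0$, so $U+b\ge0$ for some $N$ and some $b\ll w+N\sigma$. Apply Step 2 with the largest element of $\Cus(C)$ in place of $U$. This gives a lift $w'$ of $-k$ with $w'\ll w'+\sigma$ and $U+w'\ge0$. By Lemma \ref{witness} there is $R_0$ with $w'+R_0\le0\le w'+\sigma+R_0$. Then $R_0$ lifts $k$. By \eqref{inf} we have $w'+((R_0+\sigma)\wedge U)\ge0$, and so $R_0\ll(R_0+\sigma)\wedge U$.

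For large $N$ we have $R_0+N\sigma+V\ge0$. Since $U+V\ge0$, this gives $((R_0+N\sigma)\wedge U)+V\ge0$. Applying Step 2 to $R_0$ we obtain $R$ with $R+V\ge0$ and $R\ll(R+\sigma)\wedge U$. Lemma \ref{witness} now provides $L$.
\end{proof}

\begin{proposition}\label{LP}
Consider a finite strongly connected directed graph with at least two vertices, each arrow $a$ of which has a label $c_a\in\Cus(C)$. Suppose given, for each vertex $i$, an ideal $I_i$ of $C$ and a class $k_i\in \mathrm K_0(C/I_i)$ such that

\textup{(a)} for each simple cycle through $i$, the sum of its labels is positive and generates an ideal containing $I_i$;

\textup{(b)} if $c$ is the sum of the labels of a simple path from $i$ to $j\ne i$, then $k_i+c-k_j\ge0$ modulo $I_i+I_j$.

\noindent Then there are $R_i,L_i\in\Cus(C)$ such that $R_i+L_i\le0$ for all $i$, and $R_i+c_a+L_j\ge0$ for every arrow $a$ from $i$ to $j$.
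\end{proposition}
\begin{proof}
Let $d_{ij}$ be the infimum of the label sums of all non-empty walks from $i$ to $j$. By (a) it is enough to use simple paths, or simple cycles if $i=j$, so this is a finite infimum. By \eqref{inf}, $d_{ji}+d_{il}\ge d_{jl}$. Also, $d_{ii}$ is positive and generates an ideal containing $I_i$.

To begin with, let $R_j$ and $L_j$ be the largest lifts of $k_j$ and $-k_j$. By (b),
\begin{equation}\label{invariant}
R_j+d_{jl}+L_l\ge0\quad\text{for all }j,l.
\end{equation}
We replace these pairs one at a time by pairs with $R_i+L_i\le0$, preserving \eqref{invariant}. When we come to $i$, set
\[
\sigma=d_{ii},\qquad U=\bigwedge_{j\ne i}(R_j+d_{ji}),\qquad V=\bigwedge_{l\ne i}(d_{il}+L_l).
\]
By \eqref{inf} and \eqref{invariant} we have $U+V\ge0$. By \eqref{invariant} for the old pair $(R_i,L_i)$, we have $U\ge k_i$ and $V\ge-k_i$ modulo the ideal generated by $\sigma$. Lemma \ref{one} gives the new pair. At the end, \eqref{invariant} contains the required inequalities.
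\end{proof}

\section{Proof of the theorems and corollaries}
\begin{proof}[Proof of Theorem \ref{metric}]
Let $B$ denote the algebra. Let $\epsilon$ be a multiple of $\delta$ by an absolute constant, to be fixed in Step 2.

\emph{Step 1: the arcs.} Choose a compactly supported function $\zeta\colon\C\to\C$, with Lipschitz constant $1$, such that $\zeta(z)=z$ near the spectra of $x$ and $y$. Divide a large square containing its support into squares of side $\epsilon$. We call the vertices of this grid \emph{corners} and its edges \emph{walls}. We use three systems of arcs.
\begin{itemize}
\item $\cW$ consists of the half-walls, each oriented from its corner to the midpoint of the wall.
\item $\cL$ contains, for each wall, two arcs which join its corners and run close to it, one on each side.
\item $\cD$ contains, for each corner and each pair of cyclically consecutive half-walls at it, an arc joining their midpoints within the sector between them. For a right angle this is a straight diagonal.
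\end{itemize}
The unions $\cW\cup\cL$ and $\cW\cup\cD$ are also systems. A region of $\cW\cup\cL$ is either a region of $\cL$ or half of the lens around a wall. A region of $\cW\cup\cD$ is either a region of $\cD$ or a triangle at a corner. Call the half-lenses and the triangles \emph{cells}. Traversed counterclockwise, the boundary of a cell consists of a half-wall $i$, a reversed half-wall $\bar\jmath$, and one oriented arc $\gamma$ of $\cL$ or $\cD$. For each cell we draw an arrow from $i$ to $j$. This gives a strongly connected directed graph with vertex set $\cW$.

Choose strips for $\cL$ and for $\cD$ which miss the walls. We arrange that those for $\cL$ stay away from the midpoints, and those for $\cD$ stay away from the corners. Around the half-walls $i$ choose disjoint strips $N_i$ which miss all of these. In $N_i$ choose a disc $\Delta_i$, with centre $c_i$ on $i$ and closure in $N_i$. Choose also a much thinner strip for $i$, whose closure lies in $N_i$ except at the two ends, and which is cut into two pieces by $\Delta_i$. This thin strip defines $F_i$. Let $U_i'$ be the union of $\Delta_i$ with the piece at the corner, and $U_i''$ its union with the piece at the midpoint. Outside $\Delta_i$ we have
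\[
F_i=F_i'+F_i'',
\]
where $F_i'$ and $F_i''$ are the angles belonging to the two pieces. Thus $F_i'$ runs from the corner to $c_i$, and $e(F_i')=1$ outside $U_i'$; similarly for $F_i''$. All these sets are to be translates of finitely many fixed shapes, scaled by $\epsilon$.

For an arrow from $i$ to $j$, with third side $\gamma$, the function
\begin{equation}\label{cell}
\ce{F_\gamma-\tfrac23}+\ce{F_i-\tfrac12}-\ce{F_j-\tfrac12}
\end{equation}
is the characteristic function of the cell with a collar along $\gamma$ removed. It equals $1$ on the part of $N_i$ strictly to the left of $i$, and on the part of $N_j$ on or to the right of $j$.

\emph{Step 2: the test functions.} For a simple path or cycle of arrows, let $g_\cL$ and $g_\cD$ be the sums of the terms $\ce{F_\gamma-\frac23}$ over those of its arcs $\gamma$ which belong to $\cL$ and to $\cD$, respectively. Add up the functions \eqref{cell}. For a cycle, we find that $g_\cL$ and $g_\cD$ have degree zero, that $g_\cL+g_\cD\ge0$, and that $g_\cL+g_\cD\ge1$ on $N_i$ for each $i$ on the cycle. To the cycle and the vertex $i$ we associate the two pairs
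\begin{equation}\label{cyclepairs}
(g,g')=(g_\cL-1_{\overline{U_i'}},\ g_\cD)\quad\text{and}\quad(g,g')=(g_\cL,\ g_\cD-1_{\overline{U_i''}}).
\end{equation}
To a path from $i$ to $j\ne i$ we associate the pair, defined outside $\Delta_i\cup\Delta_j$,
\begin{equation}\label{pathpairs}
\begin{aligned}
g&=g_\cL+\ce{F_i'-\tfrac13}+\ce{-F_j'-\tfrac13},\\
g'&=g_\cD+\ce{F_i''-\tfrac13}+\ce{-F_j''-\tfrac13}.
\end{aligned}
\end{equation}
Here $g+g'\ge g_\cL+g_\cD+\ce{F_i-\frac12}-\ce{F_j-\frac12}\ge0$. The degree of $g$ is that of $\theta_{c_j}-\theta_{c_i}$, and $g'$ has the opposite degree.

In every case $g$ and $g'$ are integer-valued and lower semicontinuous, and $g+g'\ge0$. The function $g$ is undefined at the corners, but near these $g'$ is constant; and $g'$ is undefined at the midpoints, but near these $g$ is constant. Define the missing values by $g+g'=0$. This preserves lower semicontinuity.

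Each point now has a neighbourhood in which $g(z)+g'(z')\ge0$ for all $z,z'$. An arrow occurs at most once in a simple path or cycle. So, up to translation, scaling, and additive constants, the restrictions of $(g,g')$ to the blocks of nine adjacent grid squares belong to a fixed finite list. Hence there are absolute constants $c,M>0$ such that
\[
g(z)+g'(z')\ge0\ \text{ if }d(z,z')<c\epsilon,\qquad |g(z)-g(z')|\le M(1+d(z,z')/\epsilon).
\]
Here $d$ is the length metric on the plane in case \eqref{cyclepairs}. In case \eqref{pathpairs} it is the length metric on the covering of $\C\setminus(\Delta_i\cup\Delta_j)$ on which $\theta_{c_j}-\theta_{c_i}$ is single-valued. Put $\ell=M(1+1/c)/\epsilon$ and
\[
F(z)=\inf_{z'}\big(g(z')+\ell\,d(z,z')\big).
\]
Then $F$ is an angle of the same degree as $g$, it has Lipschitz constant $\ell$, and $-g'\le F\le g$. Thus
\begin{equation}\label{sandwich}
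\ce F\le g,\qquad\ce{-F}\le g'.
\end{equation}
We call these finitely many angles $F$ the \emph{tests}. Fix the ratio $\epsilon/\delta$ so that $\ell\le1/\delta$ and the discs $\Delta_i$ have radius at least $\delta$.

\emph{Step 3: the liftings.} By hypothesis (i), the tests of degree zero satisfy $\ce{F(x)}+\ce{-F(y)}\ge0$. By hypothesis (ii), there are paths $\xi_i$, $i\in\cW$, such that \eqref{D} holds for all the other tests. These finitely many statements hold in a separable subalgebra of stable rank one, so we may assume that $B$ is separable.

By Lemma \ref{holes}, we may perturb $x$ and $y$ as little as we like so that the spectrum of $x$ avoids the corners and that of $y$ avoids the midpoints. This does not change the ideals $I_{\Delta_i}$. By Lemma \ref{props}(iii) the inequalities persist, with slightly perturbed paths $\xi_i$. We keep the names $x$ and $y$.

By Lemma \ref{present}, write $B=pCp$ in such a way that $x$ has a lifting $\Lambda_x$ at the corners, $y$ has a lifting $\Lambda_y$ at the midpoints, and Proposition \ref{link} applies to $(x,\cL)$ and to $(y,\cD)$. We obtain cuts on the arcs of $\cL$ and $\cD$ with
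\[
A(\gamma)=\alpha_x\ce{F_\gamma-\tfrac23}\quad(\gamma\in\cL),\qquad A(\gamma)=\alpha_y\ce{F_\gamma-\tfrac23}\quad(\gamma\in\cD).
\]
Label each arrow by $A(\gamma)$, where $\gamma$ is the third side of its cell.

Let $I_i$ be the ideal of $C$ generated by $\alpha_x(1_{U_i'})$ and $\alpha_y(1_{U_i''})$. It contains $I_{\Delta_i}$. In $C/I_i$ we have $e(F_i')(x)=1$ and $e(F_i'')(y)=1$. In particular $w_{c_i}(x)$ and $w_{c_i}(y)$ are trivial in $\mathrm K_1(C/I_i)$. So in this quotient the liftings extend to the point $c_i$. Adjusting by a loop, we choose the extensions so that
\[
\Lambda_x(\theta_{c_i})\oplus\Lambda_y(\theta_{c_i})^*\simeq\xi_i.
\]
Every test now satisfies
\begin{equation}\label{test}
\alpha_x\ce F+\alpha_y\ce{-F}\ge0.
\end{equation}
This holds in $\Cus(C)$ for the tests coming from \eqref{cyclepairs}, and modulo $I_i+I_j$ for those coming from \eqref{pathpairs}. The paths $\Lambda_x(F_i')$ and $\Lambda_y(F_i'')$ are loops in $C/I_i$. Let $k_i'$ and $k_i''$ be their classes, and set $k_i=k_i'+k_i''\in \mathrm K_0(C/I_i)$.

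\emph{Step 4: the cuts on the half-walls.} We check the hypotheses of Proposition \ref{LP}. By Lemma \ref{angles}(ii), the labels of a simple cycle through $i$ add up to $\alpha_x(g_\cL)+\alpha_y(g_\cD)$. By \eqref{sandwich} and \eqref{test} for the first pair in \eqref{cyclepairs},
\[
\alpha_x(g_\cL)+\alpha_y(g_\cD)\ge\alpha_x(1_{U_i'})+\alpha_x\ce F+\alpha_y\ce{-F}\ge\alpha_x(1_{U_i'}).
\]
By the second pair, the sum also dominates $\alpha_y(1_{U_i''})$. This is condition (a).

Consider next a simple path from $i$ to $j$, with label sum $c_\cL+c_\cD$, split according to the type of the arcs. By Lemma \ref{props}(i) and (ii), modulo $I_i$ we have $\alpha_x\ce{\pm F_i'-\frac13}=\pm k_i'$ and $\alpha_y\ce{\pm F_i''-\frac13}=\pm k_i''$. So \eqref{pathpairs}, \eqref{sandwich}, and Lemma \ref{angles}(iii) give, modulo $I_i+I_j$,
\[
k_i'+c_\cL-k_j'\ge\alpha_x\ce F,\qquad k_i''+c_\cD-k_j''\ge\alpha_y\ce{-F}.
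\]
Adding these and using \eqref{test}, we get condition (b).

Let $(R_i,L_i)$ be given by Proposition \ref{LP}. Its inequalities $R_i+c_a+L_j\ge0$ still hold for suitable $R_i'\ll R_i$ and $L_i'\ll L_i$. By Lemma \ref{exist}(ii), there are therefore cuts on the half-walls such that
\begin{equation}\label{solved}
A(i)+A(\gamma)+A(\bar\jmath)\ge0\quad\text{for every cell}.
\end{equation}

\emph{Step 5: the unitary.} We now have cuts on all the edges of $\Gamma(\cW\cup\cL)$ and of $\Gamma(\cW\cup\cD)$. The inequalities of Lemma \ref{exist}(i) hold at the cells by \eqref{solved}, and at the other regions by Proposition \ref{link}. So the two classes $\Phi$ are represented by homomorphisms
\[
\phi_1\colon \mathrm C(\Gamma(\cW\cup\cL))\to\M_\infty(C),\qquad\phi_2\colon \mathrm C(\Gamma(\cW\cup\cD))\to\M_\infty(C).
\]
Deleting arcs from a system contracts the corresponding edges of its dual graph, and this simply deletes their terms from $\Phi$. Hence, by Proposition \ref{link} and Lemma \ref{cancel},
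\begin{itemize}
\item the image of $\phi_1$ on $\Gamma(\cL)$ is equivalent to $\tau_*r_*\phi_x$;
\item the images of $\phi_1$ and $\phi_2$ on $\Gamma(\cW)$ are equivalent;
\item the image of $\phi_2$ on $\Gamma(\cD)$ is equivalent to $\tau_*r_*\phi_y$.
\end{itemize}
For each of these five systems $\cA$, define $\zeta_\cA\in \mathrm C(\Gamma(\cA))$ to be linear on edges, and equal at each vertex to the value of $\zeta$ at some point of the corresponding region. Bounded regions have diameter $O(\epsilon)$, and $\zeta$ vanishes on the unbounded ones. So $\|\zeta_\cA\circ\tau\circ r-\zeta\|=O(\epsilon)$, and $\|\zeta_\cA\circ\pi-\zeta_{\cA'}\|=O(\epsilon)$ for each contraction $\pi\colon\Gamma(\cA')\to\Gamma(\cA)$. The implied constants are absolute.

Composing partial isometries from the three equivalences, we obtain a partial isometry $u$ from $p$ to $p$ such that $\|u\zeta(x)u^*-\zeta(y)\|=O(\epsilon)$. This $u$ is a unitary of $B$. Since $\zeta(x)=x$ and $\zeta(y)=y$, and the perturbation in Step 3 was arbitrarily small, the theorem follows.
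\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $x$ and $y$ have the same Cuntz classes, then $\alpha_x=\alpha_y$. So, for every real continuous $f$,
\[
\ce{f(x)}+\ce{-f(y)}=\alpha_x(\ce f+\ce{-f})\ge0.
\]
If the determinant condition also holds, Theorem \ref{metric} applies for every $\delta$, and $d_U(x,y)=0$.

Conversely, let $u_n^*yu_n\to x$. Then $x$ and $y$ have the same Cuntz classes. The pairs $(x,x)$, $(x,u_n^*yu_n)$, and $(x,y)$ define the same ideals $I_\Delta$. Fix discs and triples. For the pair $(x,x)$, take $\xi_j=\rho_j(x)$, where $\rho_j$ is the rotation path from $1$ to $w_{c_j}\oplus w_{c_j}^*$. The path in \eqref{D} is then the image of a path of functions of determinant one, ending at $e(F)\oplus e(-F)$, where $F=\theta_{c_i}-\theta_{c_j}+f$. By Lemma \ref{props}(v) its class is $\alpha_x(\ce F+\ce{-F})\ge0$. By Lemma \ref{props}(iii), the inequalities hold for $(x,u_n^*yu_n)$ when $n$ is large, with perturbed paths. Conjugating by $1\oplus u_n$ gives them for $(x,y)$.
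\end{proof}

\begin{proof}[Proof of Corollary \ref{solid}]
Let $y$ have the same Cuntz classes as $x$, and fix discs $\Delta_j$. In $B/I_{\Delta_j}$ the elements $x$ and $y$ have the same spectrum, and $c_j$ lies in the unbounded component of its complement. So $w_{c_j}=e^{2\pi il_j}$ on this spectrum, for a continuous real function $l_j$. Take $\xi_j=e^{2\pi is(l_j(x)\oplus-l_j(y))}$. With $G=l_i-l_j+f$, the class in \eqref{D} is $\alpha_x(\ce G)+\alpha_y(\ce{-G})=\alpha_x(\ce G+\ce{-G})\ge0$. Apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rr0}]
The conditions are clearly necessary. Assume them, and fix discs and triples. Paths $\xi_j$ exist by the $\mathrm K_1$-condition; choose them arbitrarily. Regard a triple $a=(i,j,f)$ as an arrow from $i$ to $j$. Let $b_a\in\Cus(B)$ be the largest lift of the class in \eqref{D}, and set $F_a=\theta_{c_i}-\theta_{c_j}+f$.

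We claim that $\sum b_a\ge0$ along every cycle. It is enough to check this modulo the sum $I$ of the ideals $I_{\Delta_j}$ on the cycle. By Lemma \ref{present}, $B/I$ is a corner of an algebra $C$ in which $x$ and $y$ have liftings at the relevant centres. We may choose them so that $\Lambda_x(\theta_{c_j})\oplus\Lambda_y(\theta_{c_j})^*\simeq\xi_j$. As $\sum F_a$ has degree zero, Lemma \ref{angles}(ii) shows that the image of $\sum b_a$ in $\Cus(C)$ is
\[
\alpha_x\Big(\sum\ce{F_a}\Big)+\alpha_y\Big(\sum\ce{-F_a}\Big)=\alpha_x\Big(\sum(\ce{F_a}+\ce{-F_a})\Big)\ge0.
\]
The inclusion of a corner induces an order embedding of Cuntz semigroups, so the claim follows.

By real rank zero, each $b_a$ is the supremum of an increasing sequence in $\mathrm K_0(B)$. Choose $n_a\in \mathrm K_0(B)$ with $n_a\le b_a$ such that the finitely many simple cycles still have positive sums. The group $\mathrm K_0(B)$ is directed and has Riesz interpolation \cite{Zh}. We choose $k_1,k_2,\ldots\in \mathrm K_0(B)$ successively so that $k_l\le k_j+\sum n_a$ for every walk from $j$ to $l$. At each stage the requirements on the new class amount to finitely many lower and upper bounds. Concatenation of walks shows that each lower bound is below each upper bound, so the choice is possible. Multiply $\xi_j$ by a loop of class $k_j$. The class in \eqref{D} becomes the image of $k_i+b_a-k_j$, which is positive. Apply Theorem \ref{main}.
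\end{proof}

\subsection{Remarks}
The non-unital case is covered by passing to the unitization. If $B$ is simple, then $I_\Delta=B$ for every disc which meets the spectrum, so the determinant condition involves only discs in the complement of the spectrum. It cannot be replaced by a condition on $\mathrm K_1$ in general, as the unitaries in $\mathrm C[0,1]\otimes\M_{2^\infty}$ of \cite{Can2} show. Some hypothesis such as stable rank one is needed even for positive elements \cite{RS}.

Theorem \ref{main} is a uniqueness theorem. We have not determined the range of the invariant. In particular, we do not know whether, for a compact set $Y\subseteq\C$ and an arbitrary $B$ of stable rank one, every unit-preserving Cuntz semigroup morphism $\Cu(\mathrm C(Y))\to\Cu(B)$ is induced by a normal element.

\end{document}
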